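\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\bm A}\newcommand{\bB}{\bm B}\newcommand{\bH}{\bm H}
\newcommand{\bF}{\bm F}\newcommand{\bG}{\bm G}\newcommand{\bJ}{\bm J}
\newcommand{\bW}{\bm W}
\newcommand{\cE}{\mathcal E}\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}

\title{A coupled magneto-quasistatic model with vector hysteresis:\\
existence, approximation and (non-)uniqueness of solutions}
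\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional magneto-quasistatic (MQS) equations, coupled to voltage-driven windings, for materials with both vector hysteresis and saturation. The material laws include the energy-based model used in the simulation of transformers and machines, for which, to our knowledge, only single time steps were known to be solvable. We prove that the time-continuous problem has global solutions, without any regularization, on arbitrary bounded open sets and with measurable coefficients. The implicit edge element scheme converges strongly along subsequences, and so do its eddy current and hysteresis losses. For uniformly smooth materials the solution is unique for a residual set of current sources. It is not always unique: we construct a smooth, isotropic, strongly convex material and a single winding for which one $C^\infty$ voltage produces two solutions from rest.
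\end{abstract}

\section{Introduction}

Low-frequency devices are described by Maxwell's equations without displacement current,
\[
\nabla\cdot\bB=0,\qquad \nabla\times\bm E=-\partial_t\bB,\qquad \nabla\times\bH=\sigma\bm E+\bJ_{\rm ext}.
\]
Here $\bB$ is the flux density, $\bH$ and $\bm E$ are the magnetic and electric fields, and $\sigma\ge0$ is the conductivity. Let the device be fed by a prescribed current density $\bJ_s$ and by $m$ stranded windings with density $\chi$, resistance matrix $R$, currents $i$ and voltages $v$. With $\bB=\nabla\times\bA$ and $\bm E=-\partial_t\bA$ one obtains the \emph{coupled MQS system}
\begin{equation}\label{mqs}
\partial_t(\sigma\bA)+\nabla\times\bH=\chi i+\bJ_s,\qquad
\frac{d}{dt}\int_\Omega\chi^\top\bA\,d\xi+Ri=v .
\end{equation}
It must be closed by a material law. Chill, Reis and Stykel \cite{CRS} treated $\bH=\nu(\xi,|\bB|)\bB$. They identified \eqref{mqs} as a differential-algebraic gradient system and proved existence, uniqueness and regularity. Their assumptions exclude hysteresis, which causes remanence and much of the loss in iron.

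A standard description of hysteresis in field simulation is the \emph{energy-based model} of Bergqvist \cite{Ber} and Henrotte et al.\ \cite{HNH,FL},
\begin{equation}\label{ebm}
\bB=\mu_0\bH+\sum_{k=1}^n\bJ_k,\qquad \bH-DU_k(\bJ_k)\in r_k\,\partial|\cdot|(\dot{\bJ}_k).
\end{equation}
The $\bJ_k$ are partial polarizations and the $r_k\ge0$ are pinning strengths. The convex energies $U_k$ cannot be quadratic, because iron saturates.

Prigozhin et al.\ \cite{PSBZ} studied \eqref{ebm} and computed two-dimensional eddy currents with it. Egger and Engertsberger \cite{EE1,EE2} proved that a single load step of the field problem is well posed and analysed solvers for it. For continuous time, quadratic energies can be handled by monotonicity, and scalar hysteresis by Hilpert's inequality \cite{Hil,Vis94}; see \cite{BGRV} for axisymmetric eddy currents. Visintin \cite{Vis05} proved existence for a vector Preisach model in a weak formulation of the hysteresis law. The theory of Mielke and Theil \cite{MT} gives existence and uniqueness for uniformly convex energies that are $C^3$ on a Hilbert space, but an integral functional on $L^2$ has this property only if it is quadratic. Accordingly, for the analogous ferroelectric models, existence was obtained after adding a gradient of the internal variables to the energy \cite{MTi}, or in a measure-valued sense \cite{KN}. We know of no existence theorem for \eqref{mqs}--\eqref{ebm}.

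The obstacle is that saturation is monotone when tested with $\bB$, whereas hysteresis is monotone when tested with $\dot{\bB}$. Their combination has neither property, and no estimate controls spatial derivatives of the $\bJ_k$. For a class of laws containing \eqref{ebm} and the law of \cite{CRS}, we prove the following.
\begin{enumerate}
\item[(i)] Solutions exist globally in time, and the fully implicit edge element scheme converges strongly along subsequences, including its losses (Theorem~\ref{main}).
\item[(ii)] For uniformly smooth materials, the solution is unique for a dense $G_\delta$ set of sources (Theorem~\ref{uniq}).
\item[(iii)] Uniqueness can fail for a uniformly smooth material and a $C^\infty$ voltage (Theorem~\ref{nonuniq}).
\end{enumerate}

For (i), the div--curl lemma shows that the magnetic work passes to the limit \emph{locally in space}. The energy of a possible microstructure then obeys a Gronwall inequality at each point separately. Its coefficient need only be integrable in time at that point, while a global estimate would require it to be bounded in space. This combines the relative energy method \cite{Daf,BDS} with the propagation of defect measures familiar from compressible flow \cite{Lio}. Part (ii) follows Orlicz's category argument for ordinary differential equations \cite{Orl}. The example in (iii) is a cascade of small rings, each of which amplifies a signal received from the preceding one.

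Sections~\ref{s2}--\ref{s4} fix the notation, the assumptions and the solution concept. Section~\ref{s5} studies the magnetic energy at one material point. Section~\ref{s6} treats an abstract differential-algebraic system, and Section~\ref{s7} returns to the MQS model.

\section{Notations and Function Spaces}\label{s2}

Throughout, $\Omega\subset\R^3$ is a bounded open set and $T>0$. We write $L^2$ for $L^2(\Omega;\R^k)$ with any $k$, and $H_0(\curl)$ for the closure of $C_c^\infty(\Omega;\R^3)$ in the graph norm of the curl. A dot denotes the time derivative. We identify $W^{1,2}(0,T;L^2)$ with $L^2(\Omega;W^{1,2}(0,T))$. The dual of a Hilbert space $V$ is $V'$, and adjoints of operators defined on $V$ take values in $V'$.

We use three standard facts.

\emph{Young measures} \cite[Section~3]{Mul}. A bounded sequence $(p_n)$ in $L^2(Q;\R^k)$, with $|Q|<\infty$, has a subsequence generating a measurable family of probability measures $(\nu_y)_{y\in Q}$. If $F$ is a Carath\'eodory function and the negative parts of $F(\cdot,p_n)$ are equi-integrable, then
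\[
\int_Q\la\nu_y,F(y,\cdot)\ra\,dy\le\liminf_n\int_QF(y,p_n)\,dy .
\]
If $F(\cdot,p_n)$ is equi-integrable, it converges weakly in $L^1$ to $y\mapsto\la\nu_y,F(y,\cdot)\ra$. If almost every $\nu_y$ is a Dirac mass, then $p_n$ converges in measure.

\emph{The div--curl lemma} \cite{Mur}. If $\bH_n\wto\bH$ and $\bB_n\wto\bB$ in $L^2$, $\nabla\cdot\bB_n=0$, and $\nabla\times\bH_n$ is relatively compact in $H^{-1}$, then $\bH_n\cdot\bB_n\to\bH\cdot\bB$ in distributions.

\emph{Integration by parts} \cite[Chapter~III]{Sho}. Let $\cE\in\mathcal L(V,Z)$ for Hilbert spaces $V,Z$. If $w\in L^2(0,T;V)$ and $\cE^*\cE w\in W^{1,2}(0,T;V')$, then $\cE w\in C([0,T];Z)$, and $\|\cE w\|^2$ is absolutely continuous with
\begin{equation}\label{ibp}
\tfrac12\tfrac{d}{dt}\|\cE w\|^2=\la\tfrac d{dt}\cE^*\cE w,w\ra .
\end{equation}

\section{Model Problem and Assumptions}\label{s3}

\subsection{The domain and the windings}

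We consider \eqref{mqs} in $\Omega\times(0,T)$ with vanishing tangential trace of $\bA$. No regularity or topological condition is imposed on $\Omega$ or on the conductor.

\begin{assumption}\label{A1}
We have $0\le\sigma\in L^\infty(\Omega)$ and $\chi\in L^2(\Omega;\R^{3\times m})$. The matrix $R$ is symmetric and positive definite.
\end{assumption}

\subsection{The material law}

Let $z\in\R^N$ be an internal variable and $q\in\R^N$ its conjugate force. Write $p=(\bH,q)$ and $u=(\bB,z)$. A material is given by a co-energy $\Phi$ and a pinning set $K$. Its law is
\begin{equation}\label{law}
u=D\Phi(\xi,p),\qquad q\in K(\xi),\qquad (q-\kappa)\cdot\dot z\le0\quad\text{for all }\kappa\in K(\xi),
\end{equation}
where $D$ is the derivative in $p$.

\begin{assumption}\label{A2}
Let $O\subset\R^N$ be bounded, open and convex, and put $\cP=\R^3\times O$. The sets $K(\xi)\subset O$ are compact and convex, contain $0$, and depend measurably on $\xi$. The function $\Phi:\Omega\times\cP\to\R$ is measurable in $\xi$ and $C^1$ in $p$, with $\Phi(\cdot,0)=0$ and $D\Phi(\cdot,0)\in L^2$. Moreover:
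\begin{enumerate}
\item[a)] There is $\alpha>0$ such that, for $u=D\Phi(\xi,p)$ and $u'=D\Phi(\xi,p')$,
\begin{equation}\label{mon}
(u-u')\cdot(p-p')\ge\alpha\bigl(|\bH-\bH'|^2+|u-u'|^2\bigr).
\end{equation}
\item[b)] For almost every $\xi$, either $K(\xi)=\{0\}$, or $\Phi(\xi,\cdot)$ is $C^3$ with positive definite Hessian. In the latter case we call $\xi$ a \emph{smooth point}.
\end{enumerate}
The material is \emph{uniformly smooth} if almost every point is smooth and, for each $\rho$, both $(D^2\Phi)^{-1}$ and $D^3\Phi$ are bounded on $\Omega\times\{|\bH|\le\rho\}\times O$.
\end{assumption}

By \eqref{mon}, $\Phi(\xi,\cdot)$ is convex and $D\Phi(\xi,\cdot)$ is Lipschitz with constant $1/\alpha$.

\begin{example}\label{ex}
a) The model \eqref{ebm} is \eqref{law} with $z=(\bJ_1,\dots,\bJ_n)$ and
\[
\Phi=\frac{\mu_0}2|\bH|^2+\sum_kU_k^*(\bH+q_k),\qquad K=\prod_k\{|q_k|\le r_k\},
\]
where $U_k^*$ is the convex conjugate of $U_k$, normalized by $U_k^*(0)=0$. Assumption~\ref{A2} holds if $U_k^*\in C^3$ and $D^2U_k^*$ is bounded and positive definite. This covers the Langevin law and the law
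\[
DU_k^*(h)=\frac{2J_{s,k}}{\pi}\arctan\Bigl(\frac{|h|}{A_s}\Bigr)\frac h{|h|}
\]
of \cite{EE1}. Any measurable arrangement of finitely many such materials and air is uniformly smooth.

b) The law of \cite{CRS} is obtained with $K=\{0\}$ and $\Phi=w^*(\xi,\bH)+\frac12|q|^2$, where $w$ is the energy density with $D_{\bB}w=\nu(\xi,|\bB|)\bB$.
\end{example}

\section{The Solution Concept}\label{s4}

Put $Z=L^2(\Omega;\R^3)\times\R^m$ and, for $\bF\in H_0(\curl)$,
\[
\cC\bF=\nabla\times\bF,\qquad
\cE\bF=\Bigl(\sqrt\sigma\bF,\;R^{-1/2}\int_\Omega\chi^\top\bF\,d\xi\Bigr).
\]
The operator $\cE$ is that of \cite{CRS}. To avoid a gauge, we let $V$ be the Hilbert space obtained from $H_0(\curl)$ by factoring out $\ker\cC\cap\ker\cE$ and completing in the norm
\begin{equation}\label{norm}
\|\bF\|_V^2=\|\cC\bF\|^2+\|\cE\bF\|^2 .
\end{equation}
Thus a potential is identified with its flux density, its values in the conductor and its flux linkages.

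Eliminating $i=R^{-1}(v-\frac d{dt}\int\chi^\top\bA)$ turns \eqref{mqs} into
\[
\cE^*\cE\dot{\bA}+\cC^*\bH=\cE^*(0,R^{-1/2}v)+\bJ_s\quad\text{in }V'.
\]
We study the more general equation
\begin{equation}\label{dae}
\cE^*\cE(\dot{\bA}-g)+\cC^*\bH=\ell,\qquad \bB=\cC\bA,
\end{equation}
with sources $g\in L^2(0,T;V)$ and $\ell\in W^{1,2}(0,T;V')$. For $\bJ_s\in W^{1,2}(0,T;V')$ it contains \eqref{mqs} in each of the following cases.
\begin{enumerate}
\item[(V1)] $v\in W^{1,2}(0,T;\R^m)$. Take $g=0$ and $\ell=\cE^*(0,R^{-1/2}v)+\bJ_s$.
\item[(V2)] $v\in L^2(0,T;\R^m)$, and the columns of $\chi$ are linearly independent on an open set $\Omega_I\subset\Omega$ on which $\sigma=0$. Choose $\bm a\in C_c^\infty(\Omega_I;\R^{3\times m})$ with $\int\chi^\top\bm a=I$, and take $g=\bm av$, $\ell=\bJ_s$.
\end{enumerate}

An \emph{initial state} consists of $\bA_0\in V$ and $p_0=(\bH_0,q_0)\in L^2$ with $q_0\in K$ almost everywhere, such that $u_0=(\bB_0,z_0)=D\Phi(\cdot,p_0)$ satisfies $\bB_0=\cC\bA_0$, and
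\begin{equation}\label{comp}
\cE^*e_0+\cC^*\bH_0=\ell(0)\quad\text{for some }e_0\in Z .
\end{equation}
Condition \eqref{comp} says that Amp\`ere's law holds initially with currents of finite Joule power. In Example~\ref{ex}, the demagnetized state $\bA_0=0$, $p_0=0$ is admissible if $\bJ_s(0)=0$.

\begin{definition}
A \emph{solution} is a pair $(\bA,p)$ such that $\bA\in W^{1,2}(0,T;V)$ and $\bH,u\in W^{1,2}(0,T;L^2)$ take the initial values $\bA_0,\bH_0,u_0$, equation \eqref{dae} holds for almost every $t$, and \eqref{law} holds almost everywhere in $\Omega\times(0,T)$.
\end{definition}

We write $e=\cE(\dot{\bA}-g)$. For a solution and almost every $\xi$, the function $p(\xi,\cdot)$ belongs to $W^{1,2}(0,T)$. This is clear if $K(\xi)=\{0\}$. At a smooth point it holds because $p(\xi,\cdot)$ stays in a compact set, on which $D\Phi$ has a Lipschitz inverse.

\section{The Magnetic Energy}\label{s5}

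In this section $\xi$ is fixed and omitted. The stored energy and the relative energy are
\[
\psi(p)=p\cdot D\Phi(p)-\Phi(p),\qquad
d(p,\hat p)=\Phi(\hat p)-\Phi(p)-D\Phi(p)\cdot(\hat p-p).
\]
Both are nonnegative. With $u=D\Phi(p)$ and $\hat u=D\Phi(\hat p)$,
\begin{equation}\label{breg}
d(p,\hat p)=\psi(p)-\psi(\hat p)-\hat p\cdot(u-\hat u).
\end{equation}
Consequently
\begin{equation}\label{conv}
\hat p\cdot(u-\hat u)\le\psi(p)-\psi(\hat p)\le p\cdot(u-\hat u),
\end{equation}
and $\frac d{dt}\psi(p)=p\cdot\dot u$ along absolutely continuous curves. At a smooth point we set
\[
\mathcal R(p,\hat p)=D\Phi(p)-D\Phi(\hat p)-D^2\Phi(\hat p)(p-\hat p).
\]

\begin{lemma}\label{rem}
At a smooth point, for every compact $P\subset\cP$ there is $c$ such that
\[
|p-\hat p|^2+|\mathcal R(p,\hat p)|\le c\,d(p,\hat p)\qquad\text{for }\hat p\in P,\ p\in\R^3\times K .
\]
For a uniformly smooth material and $P=\{|\bH|\le\rho\}\times K(\xi)$, the constant is independent of $\xi$.
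\end{lemma}

\begin{proof}
If $|\bH-\hat{\bH}|\le1$, the segment from $p$ to $\hat p$ lies in a fixed compact subset of $\cP$, and Taylor's formula gives the claim. If $|\bH-\hat{\bH}|\ge1$, then $|p-\hat p|\le C|\bH-\hat{\bH}|$ because $O$ is bounded, and $|\mathcal R|\le\frac2\alpha|p-\hat p|$. Integrating \eqref{mon} along the segment gives $d\ge\frac\alpha2|\bH-\hat{\bH}|^2$, which completes the proof.
\end{proof}

\begin{lemma}[One implicit step]\label{step}
Let $p^-\in\R^3\times K$ and $u^-=(\bB^-,z^-)=D\Phi(p^-)$. For every $\bB\in\R^3$ there is exactly one $p\in\R^3\times K$ such that $D\Phi(p)=(\bB,z)$ with
\begin{equation}\label{dlaw}
(q-\kappa)\cdot(z-z^-)\le0\quad\text{for all }\kappa\in K.
\end{equation}
The map $\bB\mapsto\bH$ is strongly monotone and Lipschitz, with constants depending only on $\alpha$. Moreover, $\bB=\bB^-$ gives $p=p^-$, and
\begin{equation}\label{dmon}
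(\bH-\bH^-)\cdot(\bB-\bB^-)\ge\alpha\bigl(|\bH-\bH^-|^2+|u-u^-|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For given $\bH$, condition \eqref{dlaw} characterizes the unique minimizer $q$ of $\Phi(\bH,q)-z^-\cdot q$ on $K$. For two inputs $\bH,\bH'$ it yields $(q-q')\cdot(z-z')\le0$. Hence, by \eqref{mon},
\[
(\bH-\bH')\cdot(\bB-\bB')\ge\alpha\bigl(|\bH-\bH'|^2+|u-u'|^2\bigr).
\]
So $\bH\mapsto\bB$ is Lipschitz and strongly monotone, hence bijective, and its inverse has the same properties. The input $\bH'=\bH^-$ has $q'=q^-$, which gives the remaining claims.
\end{proof}

We call $p\in W^{1,2}(0,T;\R^3\times K)$ a \emph{path} if it satisfies \eqref{law} for almost every $t$.

\begin{lemma}\label{paths}
\begin{enumerate}
\item[a)] Every path satisfies $\dot{\bH}\cdot\dot{\bB}=\dot p\cdot\dot u\ge\alpha(|\dot{\bH}|^2+|\dot u|^2)$ almost everywhere.
\item[b)] At a smooth point, two paths $p,\hat p$ satisfy
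\begin{equation}\label{rel}
\tfrac d{dt}d(p,\hat p)\le(\bH-\hat{\bH})\cdot\partial_t(\bB-\hat{\bB})+c\,|\partial_t\hat p|\,d(p,\hat p),
\end{equation}
where $c$ is the constant of Lemma~\ref{rem} for the range of $\hat p$.
\item[c)] At a smooth point, fix $p_0\in\R^3\times K$. For each $\bB\in W^{1,2}(0,T;\R^3)$ with $\bB(0)=D_{\bH}\Phi(p_0)$ there is exactly one path with this flux density and $p(0)=p_0$. The map $\bB\mapsto p$ is continuous in $W^{1,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For almost every $t$, the function $s\mapsto q(s)\cdot\dot z(t)$ is minimal at $s=t$. Thus $\dot q\cdot\dot z=0$, and \eqref{mon} gives the claim.

b) Differentiation gives $\frac d{dt}d=(p-\hat p)\cdot\partial_t(u-\hat u)-\mathcal R(p,\hat p)\cdot\partial_t\hat p$. By \eqref{law}, $(q-\hat q)\cdot\partial_t(z-\hat z)\le0$.

c) Apply Lemma~\ref{step} on equidistant grids. By \eqref{dmon}, the increments of $\bH$ and $u$ are at most $1/\alpha$ times those of $\bB$. So the interpolants of $p$ stay in a compact set and are bounded in $W^{1,2}$. A subsequence converges uniformly, and \eqref{dlaw} passes to the limit. Uniqueness follows from \eqref{rel}.

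Let $\bB_n\to\bB$ in $W^{1,2}$. By a), the paths $p_n$ are bounded in $W^{1,2}$, and by \eqref{rel} they converge uniformly to $p$. Hence $\dot p_n\wto\dot p$, and
\[
\int_0^T\dot p_n\cdot D^2\Phi(p_n)\dot p_n=\int_0^T\dot{\bH}_n\cdot\dot{\bB}_n\;\to\;\int_0^T\dot{\bH}\cdot\dot{\bB}=\int_0^T\dot p\cdot D^2\Phi(p)\dot p .
\]
Since $D^2\Phi(p_n)\to D^2\Phi(p)>0$ uniformly, $\dot p_n\to\dot p$ in $L^2$.
\end{proof}

The steps in Lemma~\ref{step} depend measurably on $\xi$, by the measurable maximum theorem. So do the paths in c), since uniqueness makes the whole sequence of interpolants converge.

The next result is the core of the existence proof. It says that oscillations cannot arise at a material point that receives no more than the macroscopic work.

\begin{proposition}[Rigidity]\label{rigid}
Consider a smooth point. Let $p_0\in\R^3\times K$ and $u\in W^{1,1}(0,T;\R^{3+N})$ with $u(0)=D\Phi(p_0)$. Let $(\nu_t)$ be a measurable family of probability measures on $\R^3\times K$ with finite second moments and essentially bounded barycentres $\bar p(t)$. If, for almost every $t$,
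\[
\la\nu_t,D\Phi\ra=u(t),\qquad \la\nu_t,\psi\ra\le\psi(p_0)+\int_0^t\bar p\cdot\dot u\,ds,
\]
then $\nu_t=\delta_{\bar p(t)}$ for almost every $t$.
\end{proposition}

\begin{proof}
The map $D\Phi$ is a diffeomorphism of $\cP$ onto an open set. Choose $P=\{|\bH|\le\rho\}\times K$ containing $p_0$ and almost all $\bar p(t)$. Let $t_*$ be the largest time with $u([0,t_*])\subset D\Phi(P)$. Choose $t_1\ge t_*$ with $u([0,t_1])\subset D\Phi(\cP)$, and with $t_1>t_*$ if $t_*<T$.

On $[0,t_1]$ the curve $\hat p=(D\Phi)^{-1}(u)$ is absolutely continuous, and $\psi(\hat p(t))=\psi(p_0)+\int_0^t\hat p\cdot\dot u$. Put $\Delta(t)=\la\nu_t,d(\cdot,\hat p(t))\ra$. By \eqref{breg} and the hypotheses,
\[
0\le\Delta(t)=\la\nu_t,\psi\ra-\psi(\hat p(t))\le\int_0^t(\bar p-\hat p)\cdot D^2\Phi(\hat p)\,\partial_s\hat p\,ds .
\]
In particular, $\Delta$ is essentially bounded. Since $\la\nu_t,D\Phi\ra=D\Phi(\hat p)$, we have
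\[
D^2\Phi(\hat p)(\bar p-\hat p)=-\la\nu_t,\mathcal R(\cdot,\hat p)\ra .
\]
Lemma~\ref{rem} therefore gives $\Delta(t)\le c\int_0^t|\partial_s\hat p|\,\Delta\,ds$, and Gronwall's lemma gives $\Delta=0$. Thus $\nu_t=\delta_{\hat p(t)}$ and $\hat p(t)=\bar p(t)\in P$ for almost every $t\le t_1$. By continuity, $\hat p([0,t_1])\subset P$. Hence $t_1=t_*$, which forces $t_*=T$.
\end{proof}

\section{On a Class of Abstract Differential-Algebraic Systems with Hysteresis}\label{s6}

Now let $V$ and $Z$ be arbitrary separable Hilbert spaces, and let $\cC\in\mathcal L(V,L^2(\Omega;\R^3))$ and $\cE\in\mathcal L(V,Z)$ satisfy \eqref{norm}. We consider \eqref{law}, \eqref{dae} under Assumption~\ref{A2}, with a fixed initial state. The differential operator enters only through the following property.

\begin{definition}\label{loc}
Closed subspaces $V_n\subset V$ form a \emph{localizing sequence} if their orthogonal projections $P_n$ converge strongly to the identity and the following holds, also along subsequences. Suppose that $\bF_n\in V_n$, $\bF_n\wto\bF$ in $V$, $\bH_n\wto\bH$ in $L^2$, $(e_n)$ is bounded in $Z$, $(\ell_n)$ converges in $V'$, and $\cE^*e_n+\cC^*\bH_n=\ell_n$ on $V_n$. Then
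\[
\int_\Omega\eta\,\bH_n\cdot\cC\bF_n\to\int_\Omega\eta\,\bH\cdot\cC\bF\qquad\text{for all }\eta\in C_c^\infty(\Omega).
\]
\end{definition}

Take equidistant grids on $[0,T]$ with steps $\tau=\tau_n\to0$. Let $g_n\to g$ in $L^2(0,T;V)$, where $g_n$ has the constant value $g^k\in V_n$ on $((k-1)\tau,k\tau]$. Write $\delta$ for the backward difference quotient. Starting from $(\bA_0,p_0)$, the \emph{implicit scheme} seeks $\bA^k\in\bA_0+V_n$ with
\begin{equation}\label{scheme}
\cE^*e^k+\cC^*\bH^k=\ell(k\tau)\quad\text{on }V_n,\qquad e^k=\cE(\delta\bA^k-g^k).
\end{equation}
Here $p^k$ is obtained pointwise from $p^{k-1}$ and $\bB^k=\cC\bA^k$ by Lemma~\ref{step}.

We denote by $p_n,u_n,e_n,\ell_n$ the left-continuous piecewise constant interpolants, and by $\hat{\bA}_n,\hat{\bH}_n,\hat u_n$ the piecewise affine ones. For a sequence of exact solutions we use the same symbols, with no distinction between the two kinds and with $\tau_n=0$. We say that such a sequence \emph{converges strongly} to $(\bA,p)$ if
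\begin{equation}\label{strong}
\begin{gathered}
(\hat{\bA}_n,\hat{\bH}_n,\hat u_n)\to(\bA,\bH,u)\quad\text{in }C([0,T];V\times L^2\times L^2),\\
e_n\to e\quad\text{in }L^2(0,T;Z),\qquad
\int_0^T\!\!\int_\Omega q_n\cdot\partial_t\hat z_n\to\int_0^T\!\!\int_\Omega q\cdot\dot z .
\end{gathered}
\end{equation}

\begin{theorem}\label{abs}
\begin{enumerate}
\item[a)] If $(V_n)$ is localizing, the scheme is uniquely solvable. Every subsequence of its solutions has a further subsequence that converges strongly to a solution of \eqref{law}, \eqref{dae}.
\item[b)] Let the constant sequence $V_n=V$ be localizing. Let $g_n\to g$ in $L^2(0,T;V)$ and $\ell_n\to\ell$ in $W^{1,2}(0,T;V')$, with $\ell_n(0)=\ell(0)$. Then any sequence of solutions for $(g_n,\ell_n)$ has a subsequence that converges strongly to a solution for $(g,\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{step} and \eqref{norm}, equation \eqref{scheme} is given by a Lipschitz, strongly monotone operator on $V_n$. It is therefore uniquely solvable. We prove both convergence statements together, with $V_n=V$ in case b).

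\emph{Step 1: Bounds.} Put $e^0=e_0$, so that the first equation in \eqref{scheme} holds for $k=0$ by \eqref{comp}. Subtract consecutive equations and test with $\delta\bA^k-g^k\in V_n$. By \eqref{dmon},
\begin{multline*}
\frac{\|e^k\|^2-\|e^{k-1}\|^2}{2\tau}+\alpha\bigl(\|\delta\bH^k\|^2+\|\delta u^k\|^2\bigr)\\
\le\|\delta\bH^k\|\,\|g^k\|_V+\|\delta\ell(k\tau)\|_{V'}\bigl(\|e^k\|+\|\delta\bB^k\|+\|g^k\|_V\bigr).
\end{multline*}
For exact solutions the same inequality holds with derivatives, by \eqref{ibp} with $w=\dot{\bA}-g$ and Lemma~\ref{paths}\,a). In that case $e_n(0)$ is the projection of $e_0$ onto the closure of the range of $\cE$. Summation or integration and Young's inequality give
\begin{equation}\label{bound}
\sup_t\|e_n(t)\|+\|\hat{\bA}_n\|_{W^{1,2}(0,T;V)}+\|(\hat{\bH}_n,\hat u_n)\|_{W^{1,2}(0,T;L^2)}\le C .
\end{equation}
In particular, $\bH_n-\hat{\bH}_n$ and $u_n-\hat u_n$ are $O(\tau_n^{1/2})$ in $L^2$, uniformly in $t$.

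Pass to a subsequence along which $\hat{\bA}_n,\hat{\bH}_n,\hat u_n$ converge weakly to $\bA,\bH,u$ in the spaces in \eqref{bound}, and $q_n\wto q$ in $L^2(\Omega\times(0,T))$. Then $q\in K$ almost everywhere, the initial conditions hold, and the linear equation \eqref{dae} holds. We may also assume that $p_n$ generates a Young measure $\nu_{\xi,t}$. It is supported in $\R^3\times K(\xi)$, has barycentre $p=(\bH,q)$, and satisfies $\la\nu_{\xi,t},D\Phi\ra=u$.

\emph{Step 2: The local work converges.} Let $\eta\in C_c^\infty(\Omega)$. For all $s,s'\in[0,T]$, Definition~\ref{loc}, applied to $\bH_n(s)$ and $\hat{\bA}_n(s')-\bA_0$, gives
\begin{equation}\label{dc}
\int_\Omega\eta\,\bH_n(s)\cdot\hat{\bB}_n(s')\to\int_\Omega\eta\,\bH(s)\cdot\bB(s').
\end{equation}
Let $(s_j)$ be a partition of $[0,t]$ of mesh size $\varepsilon$. By \eqref{bound},
\[
\Bigl|\int_0^t\!\!\int_\Omega\eta\,\bH_n\cdot\partial_s\hat{\bB}_n-\sum_j\int_\Omega\eta\,\bH_n(s_j)\cdot\bigl(\hat{\bB}_n(s_{j+1})-\hat{\bB}_n(s_j)\bigr)\Bigr|\le C(\varepsilon+\tau_n)^{1/2},
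\]
and the same estimate holds for the limit fields. Letting first $n\to\infty$ and then $\varepsilon\to0$, we obtain
\begin{equation}\label{work}
\int_0^t\!\!\int_\Omega\eta\,\bH_n\cdot\partial_s\hat{\bB}_n\to\int_0^t\!\!\int_\Omega\eta\,\bH\cdot\dot{\bB}.
\end{equation}

\emph{Step 3: There are no oscillations.} Let $t_n\in[t,t+\tau_n]$ be the first grid point not before $t$, or $t_n=t$ in case b). By \eqref{conv}, at almost every $\xi$,
\[
\psi(p_n(t))\le\psi(p_0)+\int_0^{t_n}p_n\cdot\partial_s\hat u_n\,ds
\le\psi(p_0)+\int_0^{t_n}\bigl(\bH_n\cdot\partial_s\hat{\bB}_n+q\cdot\partial_s\hat z_n\bigr)\,ds .
\]
The second inequality is the flow rule with $\kappa=q(\xi,s)$. Multiply by $\eta\ge0$ and integrate over $\Omega$. The right-hand side is then bounded uniformly in $t$, and it converges by \eqref{work} and weak convergence. Integrate against a nonnegative test function of $t$ and use $\psi\ge0$. This gives
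\begin{equation}\label{ym}
\la\nu_{\xi,t},\psi\ra\le\psi(p_0)+\int_0^tp\cdot\dot u\,ds\qquad\text{for almost all }(\xi,t).
\end{equation}
For almost every $\xi$, we have $u(\xi,\cdot)\in W^{1,2}(0,T)$, and $p(\xi,\cdot)$ is bounded. Proposition~\ref{rigid} shows that $\nu_{\xi,t}$ is a Dirac mass for almost every smooth point $\xi$ and almost every $t$.

It remains to treat points with $K(\xi)=\{0\}$. By \eqref{mon},
\[
\bH_n\cdot\bB_n\ge p_n\cdot D\Phi(\cdot,0)-q_n\cdot z_n,
\]
and the right-hand side is equi-integrable. So \eqref{dc} with $s=s'$ implies that, almost everywhere, the $\nu_{\xi,t}$-average of $\bH'\cdot D_{\bH}\Phi(\bH',q')$ is at most $\bH\cdot\bB$. Where $K(\xi)=\{0\}$, this and \eqref{mon} give
\[
\alpha\int|\bH'-\bH|^2\,d\nu_{\xi,t}\le\int(\bH'-\bH)\cdot\bigl(D_{\bH}\Phi(\bH',0)-D_{\bH}\Phi(\bH,0)\bigr)\,d\nu_{\xi,t}\le0 .
\]

Thus $p_n\to p$ in measure and $u=D\Phi(\cdot,p)$. As $q_n$ is bounded, it converges strongly in $L^2$. The inequality $(q_n-\kappa)\cdot\partial_t\hat z_n\le0$ therefore passes to the limit for each measurable selection $\kappa$ of $K$. A countable family of selections is pointwise dense in $K$, so \eqref{law} holds. Hence $(\bA,p)$ is a solution. The last limit in \eqref{strong} follows in the same way.

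\emph{Step 4: Strong convergence.} Test the equation at time $s$ with $\hat{\bA}_n(s)-\bA_0-P_n(\bA(s)-\bA_0)$ and integrate over $(0,t)$. Products of a strongly convergent and a weakly null factor tend to zero. One such product is $\int\la q_n-q,z_n-z\ra$. We are left with
\[
\tfrac12\|\cE(\hat{\bA}_n-\bA)(t)\|^2+\int_0^t\la p_n-p,u_n-u\ra\,ds\to0 .
\]
By \eqref{mon}, both terms tend to zero, and $\bH_n,u_n$ converge in $L^2(0,T;L^2)$. The equicontinuity given by \eqref{bound} yields the first line of \eqref{strong}.

Finally, test with $w_n=\partial_t\hat{\bA}_n-g_n$, which converges weakly to $w=\dot{\bA}-g$:
\[
\int_0^T\|e_n\|^2=\int_0^T\la\ell_n-\cC^*\bH_n,w_n\ra\to\int_0^T\la\ell-\cC^*\bH,w\ra=\int_0^T\|e\|^2 .
\]
Since $e_n\wto e$, this proves $e_n\to e$.
\end{proof}

We turn to uniqueness. Fix the initial state and a value $\ell_0=\ell(0)$ satisfying \eqref{comp}. The sources form the complete metric space
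\[
\mathcal D=L^2(0,T;V)\times\{\ell\in W^{1,2}(0,T;V'):\ell(0)=\ell_0\}.
\]

\begin{theorem}\label{uniq}
Let the material be uniformly smooth.
\begin{enumerate}
\item[a)] If a solution satisfies $p\in L^\infty(\Omega\times(0,T))$ and $\dot p\in L^1(0,T;L^\infty)$, it is the only solution for its data.
\item[b)] Suppose that the constant sequence $V$ is localizing, that $\{\bF:\cC\bF\in L^\infty\}$ is dense in $V$, and that $\bH_0\in L^\infty$. Then the sources with exactly one solution form a dense $G_\delta$ subset of $\mathcal D$. At each of them the solution depends continuously on the source, and the whole sequence in Theorem~\ref{abs}\,a) converges.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $(\bA',p')$ be another solution. Equation \eqref{dae} gives
\[
\la\bH'-\bH,\partial_t(\bB'-\bB)\ra=-\|\cE\,\partial_t(\bA'-\bA)\|^2 .
\]
Integrate \eqref{rel} for the pair $(p',p)$ over $\Omega\times(0,t)$. Gronwall's lemma yields $p'=p$ and $\cE\bA'=\cE\bA$. Hence $\bA'=\bA$.

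b) Let $\omega(g,\ell)$ be the diameter of the solution set in the first norm in \eqref{strong}. By Theorem~\ref{abs}, this set is nonempty and compact, and $\omega$ is upper semicontinuous. So $\{\omega=0\}=\bigcap_k\{\omega<1/k\}$ is a $G_\delta$ set.

To prove density, take any source $(g,\ell)$ and a solution $(\bA,p)$. Approximate $\dot{\bA}$ in $L^2(0,T;V)$ by step functions $\dot{\bA}_n$ with $\cC\dot{\bA}_n\in L^\infty$, and put $\bA_n(0)=\bA_0$. At each $\xi$, let $p_n$ be the path with flux density $\cC\bA_n$ and initial value $p_0$, given by Lemma~\ref{paths}\,c). By Lemma~\ref{paths}\,a) and uniform smoothness, $p_n$ and $\dot p_n$ are bounded on $\Omega\times(0,T)$ for each $n$.

Along a subsequence, $\bB_n(\xi,\cdot)\to\bB(\xi,\cdot)$ in $W^{1,2}(0,T)$ for almost every $\xi$. Lemma~\ref{paths}\,c) and the bound $|\dot{\bH}_n|\le|\dot{\bB}_n|/\alpha$ give $\bH_n\to\bH$ in $W^{1,2}(0,T;L^2)$, by dominated convergence. Now $(\bA_n,p_n)$ solves the problem with the source
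\[
g_n=g+\dot{\bA}_n-\dot{\bA},\qquad \ell_n=\ell+\cC^*(\bH_n-\bH).
\]
By a), it is the only solution. Since $(g_n,\ell_n)\to(g,\ell)$ in $\mathcal D$, density follows. The last assertion is a consequence of Theorem~\ref{abs}.
\end{proof}

\section{Back to the Coupled MQS System: Existence and Non-Uniqueness of Solutions}\label{s7}

We return to the operators of Section~\ref{s4}.

\subsection{Existence and approximation}

Part b) of the next lemma is a variant of Christiansen's div--curl lemma for edge elements \cite{Chr}.

\begin{lemma}\label{lemloc}
\begin{enumerate}
\item[a)] The constant sequence $V_n=V$ is localizing.
\item[b)] Let $\Omega$ be a Lipschitz polyhedron, with shape-regular tetrahedral meshes of size $h_n\to0$. Let $\mathcal N_n\subset H_0(\curl)$ be the lowest order N\'ed\'elec spaces. Their images $V_n$ in $V$ form a localizing sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
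a) As distributions, $\nabla\times\bH_n=\ell_n-\cE^*e_n$. The first term converges in $H^{-1}$ and the second is bounded in $L^2$. Also $\nabla\cdot\cC\bF_n=0$. The div--curl lemma applies.

b) Interpolation of test fields gives $P_n\to I$. After subtracting $P_n\bF$, we may assume that $\bB_n=\cC\bF_n\wto0$. Let $\bW_n'\in H_0(\curl)$ be the potential of $\bB_n$ with least $L^2$ norm. Divergence-free fields in $H_0(\curl)$ embed compactly into $L^2$ \cite{Web}, so $\bW_n'\to0$ in $L^2$. There are projections onto $\mathcal N_n$ that are uniformly bounded in $L^2$ and commute with the curl \cite{CW}. They map $\bW'_n$ to $\bW_n\in\mathcal N_n$ with $\nabla\times\bW_n=\bB_n$ and $\bW_n\to0$ in $L^2$.

Put $\bG_n=I_n(\eta\bW_n)$, where $I_n$ is the edge interpolant. On an element $D$ of diameter $h_D$, let $\eta_D$ be a value of $\eta$. Then $\bG_n=\eta_D\bW_n+I_n((\eta-\eta_D)\bW_n)$. Scaling and the equivalence of norms on polynomials give
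\[
\|I_n((\eta-\eta_D)\bW_n)\|_{L^2(D)}\le Ch_D\|\bW_n\|_{L^2(D)} .
\]
With the inverse inequality we obtain
\[
\|\bG_n\|\le C\|\bW_n\|\to0,\qquad \|\nabla\times\bG_n-\eta\bB_n\|\le C\bigl(\|\bW_n\|+h_n\|\bB_n\|\bigr)\to0 .
\]
So $\cE\bG_n\to0$ and $\bG_n\wto0$ in $V$. Therefore
\[
\int_\Omega\eta\,\bH_n\cdot\bB_n=\la\ell_n,\bG_n\ra-\la e_n,\cE\bG_n\ra+o(1)\to0 .\qedhere
\]
\end{proof}

\begin{theorem}[Existence and approximation]\label{main}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Let $\bJ_s\in W^{1,2}(0,T;V')$, and let $v$ satisfy \textup{(V1)} or \textup{(V2)}. For every initial state, the following statements hold.
\begin{enumerate}
\item[a)] The system \eqref{mqs}, \eqref{law} has a solution on $[0,T]$. Every solution satisfies
\[
\bB,\bH,z\in W^{1,2}(0,T;L^2),\qquad \sqrt\sigma\dot{\bA}\in C([0,T];L^2),\qquad i\in C([0,T];\R^m),
\]
and the energy balance
\[
\frac d{dt}\int_\Omega\psi(p)+\int_\Omega(-q\cdot\dot z)+\|\sqrt\sigma\dot{\bA}\|^2+i^\top Ri=v^\top i+\la\bJ_s,\dot{\bA}\ra .
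\]
The hysteresis loss density $-q\cdot\dot z$ is nonnegative. For \eqref{ebm} it equals $\sum_kr_k|\dot{\bJ}_k|$.
\item[b)] In the setting of Lemma~\ref{lemloc}\,b), let $h_n\to0$ and $\tau_n\to0$ independently. Every subsequence of the implicit edge element approximations has a further subsequence that converges to a solution. The fields $\bB,\bH,z$ converge in $C([0,T];L^2)$, the winding currents converge in $L^2(0,T)$, and the eddy current and hysteresis losses converge.
\item[c)] If the material is uniformly smooth and $\bH_0\in L^\infty$, all conclusions of Theorem~\ref{uniq} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence follows from Theorem~\ref{abs} and Lemma~\ref{lemloc}\,a). By \eqref{ibp}, $e$ is continuous. It equals $(\sqrt\sigma\dot{\bA},-R^{1/2}i)$ in case (V2), and differs from this by $(0,R^{-1/2}v)$ in case (V1). The balance follows by testing with $\dot{\bA}$ and using $\bH\cdot\dot{\bB}=\frac d{dt}\psi(p)-q\cdot\dot z$.

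Part b) follows from Theorem~\ref{abs} and Lemma~\ref{lemloc}\,b). In case (V2) we must check that the usual scheme, driven by the averages $v^k$ of $v$ over the time steps, has the form \eqref{scheme}. For large $n$, the field $\bm a_n=I_n\bm a\,(\int\chi^\top I_n\bm a)^{-1}$ is well defined and supported in $\Omega_I$, and it converges to $\bm a$. Thus $g^k=\bm a_nv^k\in V_n$ satisfies $\cE g^k=(0,R^{-1/2}v^k)$, and $g_n\to g$.

Part c) holds because test fields are dense in $V$.
\end{proof}

Suppose that the initial state is demagnetized and the material is constant on each element. Then $p^k$ is piecewise constant. For $\sigma=0$ and $\chi=0$, each step of \eqref{scheme} with the law \eqref{ebm} is the unregularized discrete minimization problem of \cite{EE1}.

\subsection{Failure of uniqueness}

Without hysteresis, every voltage produces a unique response \cite{CRS}. With hysteresis this is false, even when the material law is as smooth as possible.

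\begin{theorem}\label{nonuniq}
Let $\Omega$ be the unit ball, and let $\sigma=0$, $m=1$, $R=1$ and $\bJ_s=0$. There are a compactly supported divergence-free winding $\chi\in L^2$, a uniformly smooth material, a time $T>0$ and a voltage $v\in C^\infty([0,T])$ with the following property. The system \eqref{mqs}, \eqref{law} has two solutions that start from $\bA_0=0$, $p_0=0$ and whose currents differ on every interval $(0,t)$.

The co-energy depends on $\bH$ only through $|\bH|$. Its Hessian is uniformly positive definite, and its derivatives of every order $\ge2$ are bounded.
\end{theorem}

\begin{proof}
\emph{Step 1: The material.} Let $N=2$, $K=[-1,1]^2$, $O=(-2,2)^2$ and $a=1/100$. Put
\[
S_1=\begin{pmatrix}1&-2\\-2&5\end{pmatrix},\qquad S_2=\begin{pmatrix}5&-2\\-2&1\end{pmatrix}.
\]
Choose smooth functions $S$ and $f=(f_1,f_2)$ of $h\in\R$ as follows.
\begin{itemize}
\item $S(h)$ is a convex combination of $I,S_1,S_2$. It equals $S_2$ on $[1.6,2.4]$, $S_1$ on $[2.6,3.4]$, and $I$ outside $[1,3.5]$.
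\item $f_2$ is supported in $[1.6,2.4]\cup[10,100]$. On the first interval it decreases to $f_2(2)=-1$ and then increases. On the second, $|f_2|\le\frac12$, and $f_2(h)=(h-40)/100$ for $h\in[30,50]$.
\item $f_1$ is supported in $[2.6,3.4]\cup[3.6,5]$. On the first interval it decreases to $f_1(3)=-1$ and then increases. On the second, $-1-a\le f_1\le0$, with $f_1\ge-1$ on $[3.6,4]$ and $f_1(h)=3-h$ on $[4,4+a/2]$.
\end{itemize}
With $h=|\bH|$, define
\[
\Phi(\bH,q)=\frac\mu2|\bH|^2+\frac12\bigl(q-f(h)\bigr)\cdot S(h)^{-1}\bigl(q-f(h)\bigr).
\]
The second term is smooth with bounded derivatives on $\cP$, and uniformly convex in $q$. For large $\mu$, the function $\Phi$ therefore has all the required properties. The relation $u=D\Phi(p)$ reads
\[
q=S(h)z+f(h),\qquad \bB=\mu\bH+M(h,z)\frac{\bH}{h},\qquad M(h,z)=-f'(h)\cdot z-\tfrac12z\cdot S'(h)z .
\]
Note that $M=0$ if $z=0$ or $h\ge100$, and that $M=-z_2/100$ for $h\in[30,50]$.

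For $z\in[0,a]^2$, the entries of $S(h)z$ have modulus at most $7a$. So $q\in K$ is equivalent to
\begin{equation}\label{ratchet}
\begin{aligned}
z_2&\ge2z_1-1-f_2(h)&&\text{if }h\in[1.6,2.4],\\
z_1&\ge2z_2-1-f_1(h)&&\text{if }h\in[2.6,3.4],\\
z_1&\ge-1-f_1(h)&&\text{if }h\in[3.6,5].
\end{aligned}
\end{equation}
The flow rule says that each $z_j$ is nondecreasing and increases only when one of its lower bounds is attained. Thus $z=0$ persists as long as $h\le4$. A small positive $z_1$, however, is multiplied by four in each cycle $3\to2\to3$ of $h$.

\emph{Step 2: Reduction to one equation.} Use cylindrical coordinates $(r,\theta,\xi_3)$. Put $\rho_n=1000^{-n}$ and
\[
\Omega_n=\{(r-4\rho_n)^2+\xi_3^2<\rho_n^2\},\qquad n\ge1 .
\]
Let $\varphi_n$ be rescaled copies of one axisymmetric cutoff, equal to $1$ on $\Omega_n$ and supported in the ring of double thickness. Set
\[
\gamma=\sum_{n\ge1}10^n\varphi_n,\qquad \chi=\nabla\times(\gamma\bm e_\theta).
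\]
Then $\chi\in L^2$, because $\sum100^n\rho_n<\infty$. Place the material of Step~1 in the rings $\Omega_n$ with $n\ge n_0$. Elsewhere take $K=\{0\}$ and $\Phi=\frac\mu2|\bH|^2+\frac12|q|^2$. We shall take $n_0$ large, and all constants below are independent of $n$ and $n_0$.

Let $i\ge0$ be Lipschitz with $i(0)=0$, and put $\bH=\gamma i\,\bm e_\theta$. Then $\nabla\times\bH=\chi i$. Ring $n$ sees the uniform level $h=10^ni$. If its internal state is $z^n(t)$, then
\[
\bB=\mu\bH+\sum_{n\ge n_0}M_n1_{\Omega_n}\bm e_\theta,\qquad M_n=M(10^ni,z^n).
\]
This field is azimuthal, axisymmetric and compactly supported. It is therefore divergence-free and has a potential in $H_0(\curl)$ depending linearly and boundedly on it. Since $\int\chi\cdot\bA=\int\gamma\bm e_\theta\cdot\bB$, the circuit equation becomes
\begin{equation}\label{circ}
\frac d{dt}\Bigl(\Lambda i+\sum_{n\ge n_0}w_nM_n\Bigr)+i=v,\qquad
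\Lambda=\mu\int_\Omega\gamma^2,\quad w_n=10^n|\Omega_n|=c\,10^{-8n}.
\end{equation}
In both solutions below, $z^n$ is Lipschitz with constant $C10^n$. As $\sum100^n|\Omega_n|<\infty$, the fields have the required regularity.

\emph{Step 3: The first solution.} Put $s_n=a\,4^{-20n}$. We prescribe $i$ on stages $[t_{n+1},t_n]$, $n\ge n_0$, where $t_n\downarrow0$ and $T=t_{n_0}$. In stage $n$, the level $y=10^ni$ runs monotonically between the successive values
\[
0.3\to4+s_n\to2\to3\to2\to3\to\dots\to2\to3,
\]
with $20n$ visits to the level $2$. The stages join continuously.

Before stage $n$, ring $n$ has level below $1$, and $z^n=0$. The first excursion produces $z^n=(s_n,0)$. By \eqref{ratchet}, after $k$ visits to the levels $2$ and $3$ we have $z^n=4^ks_n(1,\frac12)$. Hence $z^n(t_n)=(a,a/2)$. Afterwards the level of ring $n$ stays at least $3$, and \eqref{ratchet} shows that $z^n$ remains constant.

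Split each monotone leg at the level, if there is one, where $z^n$ starts to move. This gives $O(n)$ pieces in stage $n$. On each piece, $M_n$, $M_{n+1}$ and $M_{n+2}$ are smooth functions of $y$, with derivative bounds independent of $n$, and all other $M_k$ vanish. Traverse each piece in time $n^{-3}$, using a fixed monotone smooth profile whose derivatives all vanish at both ends. The total time is finite, and $T\to0$ as $n_0\to\infty$.

Define $v$ by \eqref{circ}. Its $j$th derivative in stage $n$ is $O(n^{3j+3}10^{-n})$. Thus $v\in C^\infty([0,T])$ and $v(0)=0$. We have constructed one solution.

\emph{Step 4: A candidate for the second solution.} We seek a current $\tilde i=i-b$ for which the amplification never starts. For a bounded Borel function $b$, put $\tilde z^n=(\zeta_n,0)$, where
\[
\zeta_n(t)=0\quad(t\le t_n),\qquad
\zeta_n(t)=\sup_{t_n\le s\le t}\bigl(-1-f_1(10^n\tilde i(s))\bigr)_+\quad(t>t_n).
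\]
Then $\zeta_n\in[0,a]$. Let $\tilde M_n=M(10^n\tilde i,\tilde z^n)$. The current $\tilde i$ satisfies the time-integrated form of \eqref{circ}, with the same $v$, exactly when
\begin{equation}\label{fix}
\Lambda b(t)+\int_0^tb\,ds=\sum_{n\ge n_0}w_n(\tilde M_n-M_n)(t).
\end{equation}
The map $b\mapsto\tilde M_n$ is Lipschitz in the supremum norm with constant $C10^n$. For large $n_0$ we have $T+C\sum_{n\ge n_0}10^nw_n\le\Lambda/2$. The contraction principle then gives a bounded solution $b$ of \eqref{fix}, with $b(0)=0$.

On $[0,t_n]$, the terms with index below $n$ vanish, so $|b|\le Cw_n$ there. Hence, for large $n_0$, the level $\tilde y=10^n\tilde i$ satisfies
\begin{equation}\label{close}
|\tilde y-y|\le0.01\quad\text{in stage }n.
\end{equation}

\emph{Step 5: The candidate obeys the material law.} We claim that $\tilde y<4$ throughout stage $n$. By \eqref{close}, it suffices to consider a time $t$ with $y(t)\ge3.5$. Such a time belongs to the first excursion. On $[0,t]$ we therefore have $|M_n|\le Cs_n$ and $\tilde M_n=0$, and \eqref{fix} gives
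\[
|b|\le C(w_ns_n+w_{n+1})\quad\text{on }[0,t].
\]
At time $t$, both levels of ring $n+1$ lie in $[30,50]$. Thus $M_{n+1}=-a/200$ and $\tilde M_{n+1}=0$. All smaller rings have levels above $100$ and contribute nothing. Consequently
\[
\Lambda b(t)\ge\frac a{200}w_{n+1}-Cw_ns_n-CT(w_ns_n+w_{n+1})\ge\frac a{400}w_{n+1}
\]
for large $n_0$, since $w_n=10^8w_{n+1}$. It follows that
\[
10^nb(t)\ge c'10^{-7n}>10^{-12n}>s_n
\]
for large $n_0$. As $y\le4+s_n$, we get $\tilde y(t)<4$, and the claim is proved.

So up to time $t_n$, ring $n$ has level below $4$, and $\tilde z^n=0$ satisfies \eqref{ratchet}. After $t_n$, its level is at least $2.9$ by \eqref{close}, so the first line of \eqref{ratchet} never applies. The second line holds because $f_1\ge-1$ on $[2.6,3.4]$. The third line and the flow rule hold by the definition of $\zeta_n$.

It remains to check regularity in time. By the claim, $\zeta_n(t)$ is the supremum of $(-1-f_1(10^n\tilde i))_+$ over all of $[0,t]$. Thus the oscillation of $\zeta_n$ and of $\tilde M_n$ on any interval is at most $C10^n$ times that of $\tilde i$. Let $\omega_b(\varepsilon)=\sup_{|t-s|\le\varepsilon}|b(t)-b(s)|$. Equation \eqref{fix} gives $\omega_b(\varepsilon)\le C\varepsilon+\frac12\omega_b(\varepsilon)$. Hence $b$ is Lipschitz, and $\tilde i$ defines a second solution. Finally, $b>0$ at the first peak of every stage, so the two currents differ arbitrarily close to $t=0$.
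\end{proof}

The choice $\sigma=0$ is only for convenience. One may add a conducting ball away from the rings, since the fields vanish near it and the potential can be gauged to zero there.

\section{Conclusion}

The coupled MQS system with vector hysteresis and saturation is globally solvable, and its implicit edge element discretization converges strongly along subsequences. For uniformly smooth materials, uniqueness holds for generic sources but can fail for a smooth voltage.

Some limits of these results should be kept in mind. Unlike \cite{CRS}, we require the initial state to satisfy the compatibility condition \eqref{comp}. Genericity in Theorem~\ref{uniq} refers to distributed sources, not to the voltage alone. The material, the rings and the winding in Theorem~\ref{nonuniq} were designed for the purpose. Whether the particular laws in Example~\ref{ex}\,a) give a unique solution for every voltage remains open.

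\end{document}
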